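\documentclass[11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathrm V}
\newcommand{\Z}{\mathrm Z}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\fxr}{\mathrm{rfx}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title{A short proof of the fixity theorem for arc-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20B25, 05C25}
\keywords{fixity, fixed-point ratio, arc-transitive graph, quasiprimitive group, diameter}

\begin{abstract}
Lehner, Poto\v{c}nik and Spiga proved that, for a quasiprimitive graph-restrictive permutation group $L$, the relative fixity of an arc-transitive locally-$L$ group of automorphisms of a connected graph tends to $0$ as the order of the graph grows. We give a short proof from the definitions. An element fixing a large proportion of the vertices has few conjugates, whereas the inner vertices of a shortest path are fixed by pairwise different sets of these conjugates. This bounds the diameter of the graph, and hence its order.
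\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a permutation group on a finite set $\Omega$, and write $\Fix_\Omega(g)$ for the set of points fixed by $g\in G$. The {\em fixed-point ratio} of $g$ and the {\em relative fixity} of $G$ are
$$
\fpr_\Omega(g):=\frac{|\Fix_\Omega(g)|}{|\Omega|}
\qquad\hbox{and}\qquad
\fxr_\Omega(G):=\max\{\fpr_\Omega(g) : 1\ne g\in G\}.
$$

For primitive groups these parameters have been studied since the time of Jordan, and the groups of large relative fixity are known through the work of Liebeck and Saxl \cite{LS}, Guralnick and Magaard \cite{GM}, and Burness and Guralnick \cite{BG}. Lehner, Poto\v{c}nik and Spiga \cite{LPS} replaced primitivity by a condition on a single {\em suborbit} of a transitive group $G$, that is, on an orbit $\Sigma\ne\{\omega\}$ of a stabiliser $G_\omega$. The suborbit is {\em self-paired} if the relation $\{(\omega^x,\sigma^x): x\in G,\ \sigma\in\Sigma\}$ is symmetric, in which case this relation is the adjacency relation of the {\em orbital graph} of $\Sigma$. Their result reads as follows.

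\begin{theorem}[Lehner, Poto\v{c}nik and Spiga]\label{thm:1}
Given a real number $\alpha>0$ and a positive integer $d$, there is a constant $c_{\alpha,d}$ for which the following is true. Suppose that a transitive permutation group $G$ on a finite set $\Omega$ has a self-paired suborbit $\Sigma$ of length $d$ whose orbital graph is connected, and that the group $G_\omega^\Sigma$ induced by $G_\omega$ on $\Sigma$
\begin{enumerate}
\item has prime degree, or
\item is doubly transitive, or
\item is primitive with a regular socle.
\end{enumerate}
If $|\Omega|>c_{\alpha,d}$, then $\fxr_\Omega(G)<\alpha$.
\end{theorem}

The wording of \cite[Theorem~1]{LPS} omits the dependence of the constant on $d$, but the valence is fixed in the abstract of that paper, and the constant produced by its proof depends on $G_\omega^\Sigma$. The dependence is necessary. Indeed, for every prime $p$, the group $\AGL_1(p)\wr\Sym(2)$ acting on the complete bipartite graph $K_{p,p}$ satisfies all three conditions, and it contains an element fixing exactly half of the $2p$ vertices.

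Theorem~\ref{thm:1} is a consequence of a more general statement about graphs, \cite[Theorem~9]{LPS}, which appears below as Theorem~\ref{thm:main}. The purpose of this note is to give a simpler proof of that statement. The original proof, the only one we know of, takes an element $g$ with many fixed vertices and bounds the order of its normal closure $M$. It does so by bounding the index of the centre $\Z(M)$, then the exponent of $\Z(M)$ by means of the transfer homomorphism, and then the rank of $\Z(M)$ by means of covering projections and fundamental groups of graphs.

We keep two ingredients of that proof: the classical count of the fixed points of the conjugates of $g$, and the use of quasiprimitivity at a vertex which $g$ fixes while moving one of its neighbours. Everything else is replaced by Lemma~\ref{lem:path}, which bounds the diameter of the graph using only the fact that automorphisms preserve distances. The resulting proof of Theorem~\ref{thm:main} relies on no outside result and has no case distinctions. It also bounds the order of the graph by an exponential of a polynomial in $1/\alpha$, whereas the bound obtained by following the constants in \cite{LPS} is at least doubly exponential in $1/\alpha$.

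Several related results should be mentioned. Babai \cite{Babai} bounded the fixity of strongly regular graphs. Poto\v{c}nik and Spiga \cite{PS} determined the connected cubic vertex-transitive graphs, and the connected tetravalent vertex- and edge-transitive graphs, of relative fixity greater than $1/3$. Barbieri and Poto\v{c}nik \cite{BP} proved a counterpart of Theorem~\ref{thm:1} for vertex-primitive digraphs of bounded out-valence.

Throughout, graphs are finite and simple. We write $\V(\Gamma)$ for the vertex-set of a graph $\Gamma$, $\diam(\Gamma)$ for its diameter, and $\Gamma(v)$ for the set of neighbours of a vertex $v$. For $X\le\Aut(\Gamma)$, the graph is {\em $X$-arc-transitive} if $X$ is transitive on the ordered pairs of adjacent vertices, and $X_v^{\Gamma(v)}$ is the permutation group induced by the stabiliser $X_v$ on $\Gamma(v)$. The conjugacy class of $g$ in $X$ is denoted by $g^X$. A transitive permutation group is {\em quasiprimitive} if it has no intransitive normal subgroup other than $1$. Finally, we extend the notation for stabilisers to an arbitrary {\em set} $D$ of permutations by putting
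$$
D_v:=\{x\in D : v^x=v\}.
$$

\section{Auxiliary results}\label{sec:aux}

We need two lemmas. The first is a weak form of the classical formula $\fpr_\Omega(g)=|g^X\cap X_\omega|/|g^X|$; see \cite{LS}, and compare \cite[Lemma~2]{LPS}.

\begin{lemma}\label{lem:count}
Let $X$ be a transitive permutation group on a finite set $\Omega$, let $g\in X$ and let $\omega\in\Omega$. Then $|g^X|\,\fpr_\Omega(g)\le |X_\omega|$.
\end{lemma}

\begin{proof}
Each element of $g^X$ fixes exactly $|\Fix_\Omega(g)|$ points, and each point is fixed by at most $|X_\omega|$ elements of $g^X$. Hence $|g^X|\,|\Fix_\Omega(g)|\le|\Omega|\,|X_\omega|$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $D$ be a set of automorphisms of a connected graph $\Gamma$ such that $\langle D_v\rangle$ is transitive on $\Gamma(v)$ for every vertex $v$. Then
$$
\diam(\Gamma)\le|\{D_v : v\in\V(\Gamma)\}|.
$$
\end{lemma}

\begin{proof}
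Let $v_0,v_1,\ldots,v_\ell$ be a shortest path between two vertices at distance $\ell=\diam(\Gamma)$. It suffices to show that the sets $D_{v_0},\ldots,D_{v_{\ell-1}}$ are pairwise distinct. Suppose that $D_{v_i}=D_{v_j}$ with $0\le i<j<\ell$. By hypothesis, some $h\in\langle D_{v_j}\rangle$ maps $v_{j-1}$ to $v_{j+1}$. Since $h\in\langle D_{v_i}\rangle$, it fixes $v_i$, and so $v_{j-1}$ and $v_{j+1}$ are at the same distance from $v_i$. But these distances are $j-i-1$ and $j-i+1$, a contradiction.
\end{proof}

\section{Application to arc-transitive graphs}\label{sec:main}

Let $L$ be a transitive permutation group. We call $(\Gamma,X)$ a {\em locally-$L$ pair} if $\Gamma$ is a connected $X$-arc-transitive graph and $X_v^{\Gamma(v)}$ is permutation isomorphic to $L$ for every vertex $v$. In the terminology of Verret \cite{Verret}, $L$ is {\em graph-restrictive} if there is an integer $c(L)$ such that $|X_v|\le c(L)$ for all locally-$L$ pairs $(\Gamma,X)$ and all $v\in\V(\Gamma)$. The following is \cite[Theorem~9]{LPS}, with an explicit constant.

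\begin{theorem}\label{thm:main}
Let $L$ be a quasiprimitive graph-restrictive permutation group of degree $d$, let $c=c(L)$, let $\alpha>0$, and put
$$
N_{L,\alpha}:=(d+1)^{\lceil c/\alpha\rceil^{c}}.
$$
If $(\Gamma,X)$ is a locally-$L$ pair with $|\V(\Gamma)|>N_{L,\alpha}$, then $\fpr_{\V(\Gamma)}(g)<\alpha$ for all $g\in X\setminus\{1\}$.
\end{theorem}

\begin{remark}\label{rem:restrictive}
Graph-restrictiveness is a hypothesis of Theorem~\ref{thm:main}. To deduce Theorem~\ref{thm:1}, one needs to know that the groups listed there satisfy it, and for this we quote the same deep results as \cite{LPS} does. The following permutation groups are graph-restrictive:
\begin{enumerate}
\item transitive groups of prime degree (see \cite[Section~2]{PSV});
\item doubly transitive groups, by the work of Trofimov and Weiss (see \cite[Theorem~6]{PSV});
\item primitive groups with a regular socle, that is, those of affine type and those of twisted wreath type, by the work of Spiga (\cite{SpigaAffine} and \cite{SpigaTW}, respectively).
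\end{enumerate}
None of these results is used in the proof of Theorem~\ref{thm:main}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\Gamma,X)$ be a locally-$L$ pair, and suppose that some $g\in X\setminus\{1\}$ satisfies $\fpr_{\V(\Gamma)}(g)\ge\alpha$. We show that $|\V(\Gamma)|\le N_{L,\alpha}$. Put $D:=g^X$. As $X$ is transitive on $\V(\Gamma)$, Lemma~\ref{lem:count} gives
$$
|D|\le c/\alpha.
$$

The element $g$ fixes some but not all of the vertices of the connected graph $\Gamma$, so it fixes a vertex $u$ and moves a neighbour of $u$. Now $x^{-1}D_ux=D_{u^x}$ for all $x\in X$. In particular, $\langle D_u\rangle$ is a normal subgroup of $X_u$. As it contains $g$, it induces a non-trivial normal subgroup of the quasiprimitive group $X_u^{\Gamma(u)}$, and is therefore transitive on $\Gamma(u)$. Conjugating by elements of $X$, we find that $\langle D_v\rangle$ is transitive on $\Gamma(v)$ for every vertex $v$.

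Each $D_v$ is non-empty and contained in $X_v$, so its elements can be listed, with repetitions allowed, as a $c$-tuple of elements of $D$. There are thus at most $|D|^c$ different sets $D_v$, and Lemma~\ref{lem:path} gives
$$
\diam(\Gamma)\le|D|^c\le(c/\alpha)^c.
$$
Since $\Gamma$ has valence $d$, a ball of radius $r$ in $\Gamma$ has at most $(d+1)^r$ vertices. Hence $|\V(\Gamma)|\le(d+1)^{\diam(\Gamma)}\le N_{L,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $d=1$, then connectedness forces $|\Omega|=2$, and we may take $c_{\alpha,1}=2$. Let $d\ge2$. Each of the finitely many transitive groups $L\le\Sym(d)$ satisfying (1), (2) or (3) is primitive, hence quasiprimitive, and is graph-restrictive by Remark~\ref{rem:restrictive}. Let $c_{\alpha,d}$ be the largest of the corresponding numbers $N_{L,\alpha}$. If $G$ and $\Sigma$ are as in the statement and $\Gamma$ is the orbital graph of $\Sigma$, then $\V(\Gamma)=\Omega$, $\Gamma(\omega)=\Sigma$, and $(\Gamma,G)$ is a locally-$L$ pair for one of these groups $L$. When $|\Omega|>c_{\alpha,d}$, Theorem~\ref{thm:main} therefore gives $\fxr_\Omega(G)<\alpha$.
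\end{proof}

\end{document}
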